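\documentclass[aps,preprint,a4paper,12pt]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\def\im{\mathrm{Im}\,}
\def\cof{\mathrm{cof}\,}
\def\E{\mathcal{E}}

\begin{document}

\title{Rotating Gauss-Bonnet black holes in $(2+1)$ dimensions:
Gravitational perturbations and critical angular velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which rotating $(2+1)$-dimensional Gauss-Bonnet black holes are
mode stable when the metric and the scalar field of the theory are perturbed
together. With Brown-Henneaux conditions on the metric and a bounded scalar
perturbation, we prove that growing modes are absent if and only if the angular
velocity obeys $|\Omega|\ell\le 1/c$. Here $\ell$ is the effective AdS radius and
$c$ is an explicit function of the coupling, equal to $\sqrt3$ unless the
coupling is large. Faster black holes have infinitely many growing modes with
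unbounded growth rates, however small the coupling is. Probe scalar and
spinorial fields are shown to be stable at every rotation. The criterion extends
to higher Lovelock orders. We also obtain the diffusive mode and the
small-coupling spectrum in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Since the discovery of the BTZ solution~\cite{BTZ}, three-dimensional black holes
have been used to answer exactly questions that are hard in higher dimensions.
The effect of higher-curvature terms is one of them. The Gauss-Bonnet (GB) term
has a three-dimensional limit, which is a scalar-tensor
theory~\cite{LuPang,Kobayashi}. This theory admits static~\cite{HKMP} and
rotating~\cite{HKM} deformations of the BTZ geometry, called GB-BTZ black holes.
There are analogous solutions at all Lovelock orders, some of them
regular~\cite{KZ,Alkac,Fernandes}.

Their stability has mostly been examined with probe fields. Cuadros-Melgar,
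Fontana and de Oliveira~\cite{CFO} evolved scalar and spinorial probes numerically
on the static GB-BTZ black hole and saw only decay. They suggested that this could
settle the question, since three-dimensional gravity has no local degrees of
freedom. Other probe spectra appear in~\cite{Skvortsova,Hegde}. The work closest to
ours is by Suryaatmadja~\cite{Sur}, who perturbed both the metric and the scalar of
a different, static family, whose scalar contains a term $qt$ with $q\neq0$. He
found one propagating degree of freedom, computed its speed, and proved that its
bulk energy is positive for compactly supported data. He also showed that fixing
the boundary value of the scalar obstructs the evolution. That work leaves
long-term stability open and does not treat rotation.

Gravitons in Lovelock theories can be faster than light~\cite{Brigante,RTW}, and
such modes are known to be dangerous in moving backgrounds. On a circle they
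produce closed causal curves~\cite{Adams}. In a dissipative medium they violate the
bound $\im\omega\le|\im k|$ that is needed for stability in all
frames~\cite{Gavassino,Heller}. Buchel, Hoult and Kovtun~\cite{BHK} used this
mechanism to find instabilities of boosted five-dimensional GB branes. A related
threshold has been found for a Lorentz-violating scalar on the rotating BTZ
geometry~\cite{LV}.

Our aim is to find the exact threshold for GB-BTZ black holes, and to prove both
stability up to it and instability beyond it. Let $\alpha>-L^2/4$ be the nonzero GB
coupling, $L$ and $\ell$ the bare and effective AdS radii, and $\Omega$ the angular
velocity of the horizon. Put $\tau=\sqrt{1+4\alpha/L^2}$. We show that, with the
boundary conditions of Sec.~\ref{sec:bc}, \emph{the black hole has no growing mode
if and only if}
\begin{equation}\label{main}
|\Omega|\,\ell\le\frac1c\,,\qquad
c^2=\begin{cases}3\,, & \alpha\le 3L^2/4\,,\\[2pt]
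\dfrac{3\tau^2}{4(\tau-1)}\,, & \alpha\ge 3L^2/4\,.\end{cases}
\end{equation}
In particular, it is unstable whenever its ratio of angular momentum to mass
exceeds $\sqrt3\,\ell/2$, at any nonzero coupling. The main difficulty is the
stability half. A growing mode of the rotating black hole has a complex wave number
in the static frame, so positivity of the static energy does not exclude it.

Sec.~\ref{sec:bh} describes the solutions, and Sec.~\ref{sec:pert} reduces their
perturbations to two equivalent radial equations. The two halves of~(\ref{main}) are
proved in Secs.~\ref{sec:stab} and~\ref{sec:inst}. Probe fields are treated in
Sec.~\ref{sec:probe}, and closed-form frequencies are given in Sec.~\ref{sec:qnm}.
We conclude in Sec.~\ref{sec:final}.

\section{Rotating Gauss-Bonnet black holes in $(2+1)$ dimensions}\label{sec:bh}

With $\phi_\mu=\nabla_\mu\phi$ and $X=\phi^\mu\phi_\mu$, the action is~\cite{HKMP}
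\begin{equation}\label{action}
I=\int d^3x\sqrt{-g}\left\{R+\frac2{L^2}+\alpha\left[4G^{\mu\nu}\phi_\mu\phi_\nu
-4X\nabla^2\phi+2X^2\right]\right\}.
\end{equation}
We define $U(X)=-L^{-2}+X+\alpha X^2$ and
\begin{equation}
S_{\mu\nu}=\nabla_\mu\nabla_\nu\phi+\phi_\mu\phi_\nu-Xg_{\mu\nu}\,,\qquad
F_{\mu\nu}=G_{\mu\nu}-Xg_{\mu\nu}\,.
\end{equation}
Denote traces by square brackets and let
$\cof S=S^2-[S]S+\frac12([S]^2-[S^2])$. The field equations and the identity that
relates them are
\begin{align}
\E^\mu_\nu&\equiv U'F^\mu_\nu+U\delta^\mu_\nu+2U''(\cof S)^\mu_\nu=0\,,\label{Eg}\\
\E_\phi&\equiv U''\left([S]^2-[S^2]-[FS]\right)-2U'''\det S=0\,,\label{Ephi}\\
\nabla_\mu\E^\mu_\nu&=-2\E_\phi\,\phi_\nu\,.\label{Bianchi}
\end{align}
For the action~(\ref{action}) these are Eqs.~(4)--(6) of~\cite{Sur}.
Appendix~\ref{ap:love} shows that higher Lovelock terms only add higher powers of
$X$ to $U$, so we keep $U$ general. A prime means $d/dX$ on $U$ and $d/dr$
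elsewhere.

The static solution is
\begin{equation}\label{bg}
ds^2=-f\,dt^2+\frac{dr^2}f+r^2dy^2\,,\quad \phi=\ln r\,,\quad
f=r^2\psi\,,\quad U(\psi)=-\frac M{r^2}\,,
\end{equation}
with $M>0$. Its horizon radius is $r_+=L\sqrt M$, and its surface gravity is
$\kappa=r_+/L^2$. The function $\psi$ increases from $0$ to the first positive root
$\ell^{-2}$ of $U$. We choose units with $\ell=1$ and assume that
\begin{equation}\label{hyp}
U\ \hbox{is analytic on }[0,1]\,,\ \hbox{with }\ U'>0\ \hbox{ and }\ U''\neq0\,.
\end{equation}
In the GB case this says $\alpha>-L^2/4$ and $\alpha\ne0$.

The rotating black hole~\cite{HKM} is obtained by setting
\begin{equation}
t=\gamma(\bar t-v\bar\varphi)\,,\qquad y=\gamma(\bar\varphi-v\bar t)\,,\qquad
\gamma=(1-v^2)^{-1/2}\,,
\end{equation}
and identifying $\bar\varphi\sim\bar\varphi+2\pi$. It has $\Omega=v$, and its ratio of
angular momentum to mass is $2v/(1+v^2)$. A mode
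$e^{-i\bar\omega\bar t+im\bar\varphi}$ with integer $m$ equals $e^{-i\omega t+iky}$, where
\begin{equation}\label{boost}
\omega=\gamma(\bar\omega-vm)\,,\qquad k=\gamma(m-v\bar\omega)\,,\qquad
\im k=-v\,\im\omega\,.
\end{equation}

The perturbations involve the background functions
\begin{gather}
T=U'(\psi)\,,\qquad \sigma=\frac{r\psi'}2=\frac M{r^2T}\,,\qquad
\theta=\frac{rT'}T=2\sigma\frac{U''}{U'}\,,\nonumber\\
P_0=-\frac{rT''}{T'}=3+\theta-2\sigma\frac{U'''}{U''}\,,\qquad
C=\psi(P_0+2\theta)\,,\label{defs}\\
u=\frac{f'}{2r}=\psi+\sigma\,,\qquad \hat u=u+\psi\theta\,.\nonumber
\end{gather}
All of them are analytic in $r^{-2}$ on the closed range $r_+\le r\le\infty$, and
they satisfy
\begin{equation}\label{ids}
r\theta'=\theta(1-P_0-\theta)\,,\qquad ru'=-\sigma\theta\,,\qquad
r\hat u'=\theta(\hat u-C)\,.
\end{equation}
The function $C$ will be the squared angular speed of the perturbations. At
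infinity $u=\hat u=1$ and $C=3$. Therefore
\begin{equation}
c^2\equiv\max_{r_+\le r\le\infty}C\ \ge\ 3
\end{equation}
in every theory obeying~(\ref{hyp}). For the stability proof, but not for the
instability proof, we also assume
\begin{equation}\label{pos}
C/\psi>0\qquad\hbox{for }\ r_+\le r\le\infty\,.
\end{equation}
In the GB case $T$ runs from $1$ to $\tau$, and
\begin{equation}
\psi=\frac{T-1}{\tau-1}\,,\qquad \theta=\frac{\tau^2}{T^2}-1\,,\qquad
C=\frac{3\tau^2\psi}{T^2}\,.
\end{equation}
Thus~(\ref{pos}) always holds. The maximum of $C$ lies at infinity if $\tau\le2$ and at
$T=2$ otherwise, which gives the value of $c$ in~(\ref{main}).

We will need one consequence of~(\ref{pos}): there is a constant $\hat c$ such that
\begin{equation}\label{ubound}
0<u\le\hat c^2\,,\qquad 0<\hat u\le\hat c^2\,,\qquad \hat c<c\,.
\end{equation}
To see this, write the last of Eqs.~(\ref{ids}) as $(\hat u/T)'=-CT'/T^2$, so that
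\begin{equation}
\hat u=\frac T{T_\infty}+T\int_r^\infty C\,\frac{T'}{T^2}\,dr\,.
\end{equation}
If $T'>0$, then $0<u\le\hat u$, and $\hat u$ is a weighted mean of $1$ and the values
of $C$. The weight of $1$ is at least $1/T_\infty$, so $\max\hat u<c^2$. If $T'<0$, then
$u$ increases and $\hat u\le u\le1$. Moreover, $\hat u/T$ increases from a positive
value at the horizon. This proves~(\ref{ubound}).

\section{Gravitational perturbations}\label{sec:pert}

\subsection{Master equation}

We take $h_{\mu\nu}=\delta g_{\mu\nu}$ and $\Phi=\delta\phi$ proportional to
$e^{-i\omega t+iky}$, with complex $k\ne0$. The case $k=0$ is treated in
Appendix~\ref{ap:k0}. Indices $a,b$ run over $t,r$. The conditions
\begin{equation}
h_{ay}=0\,,\qquad h_{yy}=2r^2\Phi
\end{equation}
determine the gauge vector algebraically and uniquely. Let $D_a$ be the covariant
derivative of $g_{ab}$, and put $\Box=D^aD_a$, $h=g^{ab}h_{ab}$ and
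\begin{equation}
V_a=\partial_a\Phi-\tfrac12h_{ab}\phi^b\,.
\end{equation}
On the background, $S^a_b=F^a_b=\sigma\delta^a_b$, $S^y_y=0$ and
$F^y_y=\sigma(1-\theta)$. Through first order one has $\delta X=2\phi^aV_a$ and
\begin{gather}
S_{ab}=D_aD_b\phi+\phi_a\phi_b-Xg_{ab}\,,\qquad S_{ay}=ikV_a\,,\qquad
S^y_y=-\frac{k^2\Phi}{r^2}\,,\nonumber\\
F_{ab}=B^c_c\,g_{ab}-B_{ab}\,,\qquad B_{ab}\equiv S_{ab}-\frac{k^2}{2r^2}h_{ab}\,,\\
F_{ay}=\frac{ikr}2\left[D^b\Big(\frac{h_{ab}}r\Big)-D_a\Big(\frac hr\Big)\right],\nonumber
\end{gather}
where $g_{ab}$, $D_a$, $\phi$ and $X$ include their perturbations. Also,
$(\cof S)_{ab}=\sigma S^y_yg_{ab}$ and $(\cof S)_{ay}=-\sigma S_{ay}$. The field
equations then become
\begin{gather}
\E_{ab}=e^c_c\,g_{ab}-e_{ab}\,,\qquad
e_{ab}\equiv U'B_{ab}+\Big(U-\frac{k^2T'}r\Phi\Big)g_{ab}\,,\label{eab}\\
\E_{ay}=TF_{ay}-ikrT'V_a\,,\qquad
\E_\phi=\frac{k^2\sigma U''}{2r^2}\,(h-2P_0\Phi)\,.\label{eay}
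\end{gather}

The scalar $\mathcal M=-e^{2\phi}U(X)$ equals $M$ on the background. With
$H=M+k^2T$, we define the master variable $Z$ by
\begin{equation}\label{Zdef}
k^2Z=\tfrac12\delta\mathcal M+k^2T\Phi=H\Phi-r^2T\phi^aV_a\,.
\end{equation}
Using $\partial_aX=2S_{ab}\phi^b$, we get
\begin{equation}\label{contr}
r^2e_{ab}\phi^b=k^2(TV_a-\partial_aZ)\,.
\end{equation}
Hence $TV_a=\partial_aZ$. In terms of the tortoise coordinate $x\in(-\infty,0)$, with
$dx=dr/f$, Eq.~(\ref{Zdef}) reads
\begin{equation}\label{Phi}
H\Phi=k^2Z+rZ_x\,.
\end{equation}
Two further components of the field equations are
\begin{align}
e^c_c&=T\left[2D^aV_a-\Box\Phi+\tfrac12\phi^a\partial_ah+2(1+\theta)\phi^aV_a
-\frac{k^2}{2r^2}(h+4\theta\Phi)\right],\\
\frac{\phi^a\E_{ay}}{ik}&=T\left[\Box\Phi-D^aV_a-\tfrac12\phi^a\partial_ah
-\theta\phi^aV_a-\tfrac12\sigma h\right].
\end{align}
Their sum is
\begin{equation}\label{sum}
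\Box Z+2\phi^a\partial_aZ-\frac{Hh}{2r^2}-\frac{2k^2T\theta}{r^2}\Phi=0\,.
\end{equation}
The scalar equation gives $h=2P_0\Phi$, and with~(\ref{Phi}) we arrive at
\begin{equation}\label{master}
(wZ_x)_x+w\left(\omega^2-k^2\psi P\right)Z=0\,,\qquad
w=\frac{r^2T'}{H^2}\,,\qquad P=P_0+\frac{2k^2T\theta}H\,.
\end{equation}
Conversely, if $H$ has no zero, every solution of~(\ref{master}) yields a solution of
all the linearized equations (Appendix~\ref{ap:rec}).

Eq.~(\ref{master}) is the formal three-dimensional case of the Takahashi-Soda
equation~\cite{TS} and the $q=0$ counterpart of the equation in~\cite{Sur}. For large
$k$ we have $\psi P\to C$, which agrees with the speed found in~\cite{Sur}.

\subsection{A second radial equation}

For complex $k$ the function $H$ may vanish outside the horizon. We therefore need
a second variable, which we build in the spirit of~\cite{KS}. Define
\begin{equation}
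\Delta=\omega^2-k^2u\,,\quad \hat\Delta=\omega^2-k^2\hat u\,,\quad
N=\Phi-\frac ZT\,,\quad \Sigma=-\frac{h_{tt}}{2r^2}-u\Phi\,.
\end{equation}
Since $h^r_r=2r(\Phi'-Z'/T)$ and $h^t_t=2P_0\Phi-h^r_r$, we have
\begin{equation}\label{Sig}
r^2\Sigma=r^2(\psi P_0-u)\Phi-r\Phi_x+rZ_x/T\,.
\end{equation}
Eliminating $Z_x$ with~(\ref{Phi}) gives
\begin{equation}\label{A}
(rT'\Phi)_x=T'(k^2N-r^2\Sigma)\,.
\end{equation}
Next, the derivative of~(\ref{Phi}), combined with~(\ref{sum}), is
\[
H\Phi_x=(k^2-f)Z_x-r\omega^2Z+r\psi(HP_0+k^2T\theta)\Phi\,.
\]
Inserting this into~(\ref{Sig}) gives
\begin{equation}\label{B}
H\Sigma=\Delta Z-k^2\psi\,rT'\Phi\,,\qquad\hbox{that is,}\qquad
(k^2+r^2\sigma)\Sigma=\hat\Delta\Phi-\Delta N\,.
\end{equation}
We differentiate the first form of~(\ref{B}) and use~(\ref{Phi}), (\ref{A})
and~(\ref{B}). The result is
$H(r\Sigma_x+k^2\Sigma-\hat\Delta\Phi+k^2\psi\theta N)=0$. As $H$ has at most one zero,
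this factor can be dropped, and the second form of~(\ref{B}) leaves
\begin{equation}\label{Cc}
r\Sigma_x=r^2\sigma\Sigma+\hat\Delta N\,.
\end{equation}

Now let $\Xi=\Sigma/\Delta$, $\rho=\hat\Delta/\Delta$ and $\mathcal W=r^2T'/\rho^2$.
Eqs.~(\ref{B}) and~(\ref{Cc}) imply
\begin{equation}
r\Xi_x=\rho(N+r^2\sigma\Xi)\,,\qquad
\mathcal W\,\Xi_x=rT'\left(\Phi-k^2\Xi/\rho\right).
\end{equation}
Differentiating the second relation, and using the first together with~(\ref{A}), we
find
\[
(\mathcal W\Xi_x)_x=-\left[r^2T'(\Delta+k^2\sigma)+k^2(rT'/\rho)_x\right]\Xi\,.
\]
By~(\ref{ids}) the bracket equals $\mathcal W(\omega^2-k^2C)$. Therefore
\begin{equation}\label{Xi}
(\mathcal W\,\Xi_x)_x+\mathcal W\left(\omega^2-k^2C\right)\Xi=0\,,\qquad
\mathcal W=r^2T'\left(\frac{\omega^2-k^2u}{\omega^2-k^2\hat u}\right)^2 .
\end{equation}

The advantage of~(\ref{Xi}) is that it has no singular point in the exterior when
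$(\omega,k)$ lies in
\begin{equation}
\mathcal T=\{(\omega,k)\in\mathbb C^2:\ \im\omega>\hat c\,|\im k|\}\,.
\end{equation}
Indeed, by~(\ref{ubound}) the factors $\omega\pm\sqrt u\,k$ and
$\omega\pm\sqrt{\hat u}\,k$ have positive imaginary parts there.

Two further facts hold in $\mathcal T$. First, if $\Xi\equiv0$, then
Eqs.~(\ref{Cc}) and~(\ref{B}) give $N=\Phi=Z=0$, so the perturbation is pure gauge.
Second, if $H\ne0$ on $[r_+,\infty]$, the map $(Z,Z_x)\mapsto(\Xi,\Xi_x)$ is
invertible, so Eqs.~(\ref{master}) and~(\ref{Xi}) are equivalent.

\subsection{Boundary conditions}\label{sec:bc}

By a \emph{growing mode} we mean a solution of the linearized equations with
$\im\bar\omega>0$ that is not pure gauge, is smooth on the future horizon, and in some
gauge satisfies
\begin{equation}\label{BH}
h_{ij}=O(1)\,,\quad h_{ri}=O(r^{-3})\,,\quad h_{rr}=O(r^{-4})\,,\quad
\delta\phi=O(1)\qquad(i,j=t,y)\,.
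\end{equation}
The conditions on the metric are those of Brown and Henneaux~\cite{BH}.

In an arbitrary gauge,
\begin{equation}\label{inv}
k^2\,\Xi=\delta\phi-\frac{k^2h_{tt}+2\omega k\,h_{ty}+\omega^2h_{yy}}{2r^2\Delta}\,.
\end{equation}
This holds in our gauge, and a gauge vector $\xi$ changes both terms on the right by
$\xi^r/r$. Consequently, for a growing mode in $\mathcal T$, the field $\Xi$ is bounded at
infinity and is $O(e^{-i\omega x})$ at the horizon.

In the variable $r^{-2}$, both ends are regular singular points of~(\ref{master})
and~(\ref{Xi}). The solutions behave as $e^{\mp i\omega x}$ at the horizon and as $1$ or
$\ln r$ at infinity. We call a solution \emph{admissible} if it is $e^{-i\omega x}$ times
an analytic function at $r_+$ and is analytic in $r^{-2}$ at infinity. The map between
$Z$ and $\Xi$ preserves both properties.

The two Frobenius solutions of~(\ref{Xi}) selected in this way depend
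holomorphically on $(\omega,k)\in\mathcal T$. So does their Wronskian
$\mathcal D(\omega,k)$, taken with the weight $\mathcal W$. Every growing mode in
$\mathcal T$ with $k\ne0$ is a zero of $\mathcal D$.

The last condition in~(\ref{BH}) removes the logarithm, which is what makes
$\int|\mathcal W||\Xi_x|^2dx$ converge at infinity. If one also demanded
$\delta\phi\to0$, Eq.~(\ref{inv}) would remove the constant solution as well. Then no mode
with $\omega^2\ne k^2$ would survive, whether damped or growing. That problem is
overdetermined, as was shown for $q\ne0$ in~\cite{Sur}, so we leave the boundary value
of the scalar free.

\section{Stability below the critical angular velocity}\label{sec:stab}

In this section we assume~(\ref{hyp}) and~(\ref{pos}), and we show that every zero of
$\mathcal D$ satisfies
\begin{equation}\label{bound}
d(\omega,k)\equiv\im\omega-c\,|\im k|<0\,.
\end{equation}
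We control the zeros first at real $k$ and then at infinity. A maximum principle,
similar to the one used for hyperbolic polynomials~\cite{Garding}, then covers the
remaining region. For admissible solutions with $\im\omega>0$, all boundary terms below
vanish.

\subsection{Real wave numbers}

For real $k$ we have $H>0$, so Eq.~(\ref{master}) has real coefficients and a weight of
one sign. Multiplying by $Z^*$ and integrating shows that $\omega^2$ is real. Hence
$\omega=is$ with $s>0$. The weight $\mathcal W$ is then also real and of one sign, and
Eq.~(\ref{Xi}) gives
\begin{equation}
\int\mathcal W\left[|\Xi_x|^2+(s^2+k^2C)|\Xi|^2\right]dx=0\,.
\end{equation}
This forces $\Xi=0$. Thus $\mathcal D$ has no zero with real $k$.

Nor does~(\ref{master}) have a nonzero admissible solution when $k$ and $\omega\ne0$ are
both real. In that case the flux $w\,\im(Z^*Z_x)$ is constant. It vanishes at infinity
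but equals $-\omega w|Z|^2\ne0$ at the horizon.

\subsection{Large frequencies and wave numbers}

Fix $\epsilon>0$. We show that the zeros with $d\ge\epsilon$ form a compact set. Let
$R\ne0$ be an admissible solution of
\begin{equation}\label{model}
\varpi^{-1}(\varpi R_x)_x+\beta R_x+(\omega^2-k^2C-Q)R=0\,,\qquad
|\beta|\le\epsilon\,,\quad |Q|\le Q_0\,C\,,
\end{equation}
where $\varpi$ is $r^2|T'|$ or $r^2|T'|/T^2$ and $Q_0$ is a constant. Normalize
$\int\varpi|R|^2dx=1$, and set
\[
I_1=\int\varpi|R_x|^2dx\,,\qquad I_2=\int\varpi C|R|^2dx\in(0,c^2]\,.
\]
Multiplying~(\ref{model}) by $\varpi R^*$ and integrating gives
\begin{equation}\label{up}
|\omega^2-I_2k^2-I_1|\le\epsilon\sqrt{I_1}+Q_0I_2\,.
\end{equation}
Let $z_1,z_2$ be the numbers $\omega\pm\sqrt{I_2}\,k$, ordered so that $|z_1|\ge|z_2|$.
Both have imaginary part at least $\epsilon$. Hence
\begin{equation}\label{low}
|z_1z_2-I_1|\ge|z_1|\,\im\Big(z_2-\frac{I_1}{z_1}\Big)
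\ge\epsilon\Big(|z_1|+\frac{I_1}{|z_1|}\Big)
\ge\epsilon\Big(\frac{|z_1|}2+\sqrt{I_1}\Big).
\end{equation}
Since $|z_1|$ is at least $|\omega|$ and at least $\sqrt{I_2}\,|k|$, Eqs.~(\ref{up})
and~(\ref{low}) yield
\begin{equation}\label{est}
|k|\le\frac{2cQ_0}\epsilon\,,\qquad |\omega|\le\frac{2c^2Q_0}\epsilon\,.
\end{equation}

For large $|k|$, the function $H$ has no zero. Eq.~(\ref{master}) then has the
form~(\ref{model}) with
\begin{equation}
\varpi=\frac{r^2|T'|}{T^2}\,,\qquad \beta=\frac{2Mr\psi\theta}H\,,\qquad
Q=-\frac{2Mk^2\psi\theta}H\,.
\end{equation}
Here $\beta=O(|k|^{-2})$ uniformly in $r$, and by~(\ref{pos}) we can choose $Q_0$
independent of $k$. So~(\ref{est}) excludes all $|k|$ above some constant $K(\epsilon)$.

For $|k|\le K(\epsilon)$ we use Eq.~(\ref{Xi}) instead. It has the form~(\ref{model}) with
\begin{equation}
\varpi=r^2|T'|\,,\qquad
\beta=2k^2\Big(\frac{\hat u_x}{\hat\Delta}-\frac{u_x}\Delta\Big)\,,\qquad Q=0\,.
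\end{equation}
Since $u_x$ and $\hat u_x$ are bounded, $|\beta|\le\epsilon$ for large $|\omega|$. Then
(\ref{est}) holds with $Q_0=0$, which is impossible. The zeros with $d\ge\epsilon$ are
therefore bounded. They also form a closed set, because $\{d\ge\epsilon\}$ is a closed
subset of $\mathbb C^2$ contained in $\mathcal T$.

\subsection{Maximum principle}

Suppose that $\mathcal D$ has a zero with $d\ge0$. Then $d$ attains a maximum $d_0\ge0$
on the zero set. This follows from compactness if the supremum is positive, and from
the supposition otherwise.

Let $(\omega_0,k_0)$ be a maximizing point. We know that $k_0$ is not real. As
$\mathcal D$ is even in $k$, we may take $\im k_0>0$. Put $\zeta=\omega_0-ck_0$, so that
$\im\zeta=d_0$. For $\eta\ge0$ consider the holomorphic functions
\begin{equation}
g_\eta(k)=\mathcal D(\zeta+i\eta+ck,\,k)\,,\qquad \im k>0\,.
\end{equation}
We have $g_0(k_0)=0$. If $g_0$ were not identically zero, Hurwitz's theorem would give
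a zero of $g_\eta$ near $k_0$ for small $\eta>0$. At that zero $d=d_0+\eta$, which
contradicts maximality. Hence $\mathcal D$ vanishes on the whole half-plane
$\omega=\zeta+ck$, $\im k>0$.

If $d_0>0$, this contradicts compactness. If $d_0=0$, then $\zeta$ is real, and we let
$k$ approach a real $k_1$ with $\omega_1=\zeta+ck_1\ne0$. Near $(\omega_1,k_1)$ we have
$H\neq0$, and the Frobenius solutions of~(\ref{master}) depend continuously on the
parameters. Their Wronskian vanishes along the approach, and so it vanishes at
$(\omega_1,k_1)$. The flux argument above excludes this. Eq.~(\ref{bound}) is proved.

Now let $|v|\le1/c$. By~(\ref{boost}), a growing mode has $\im\omega>0$ and
$d=(1-c|v|)\,\im\omega\ge0$, so it lies in $\mathcal T$. If $k\neq0$, it is a zero of
$\mathcal D$ that violates~(\ref{bound}). The value $k=0$ occurs only for $v=m=0$ and is
excluded in Appendix~\ref{ap:k0}. We conclude that \emph{there are no growing modes for
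$|v|\le1/c$, the endpoint included}.

\section{Instability above the critical angular velocity}\label{sec:inst}

Let $|v|>1/c$, and assume only~(\ref{hyp}). We look for circularly symmetric modes,
\begin{equation}
m=0\,,\qquad \bar\omega=is/\gamma\,,\qquad \omega=is\,,\qquad k=-ivs\,.
\end{equation}
For all $s$ above some $s_0>0$, the function $H=M-v^2s^2T$ is negative on
$[r_+,\infty]$. The master equation is then real and regular,
\begin{equation}\label{real}
(wZ_x)_x+s^2w\,(v^2\psi P-1)Z=0\,.
\end{equation}
Let $Z_s$ be its solution that behaves as $e^{sx}$ at the horizon. Near infinity,
\begin{equation}
Z_s=a_0(s)Z^{(0)}+a_1(s)Z^{(1)}\,,\qquad
Z^{(0)}=1+O(r^{-2})\,,\quad Z^{(1)}=Z^{(0)}\ln r+O(r^{-2})\,.
\end{equation}
The real coefficients $a_0$ and $a_1$ are continuous and never vanish together. The
solution is admissible exactly when $a_1=0$.

Let $\mathcal N(s)$ be the number of zeros of $Z_s$, which is finite. There is a compact
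interval on which $v^2C>1$. On it, $\psi P\to C$ uniformly as $s\to\infty$, and $s^4|w|$
stays between two positive constants. Sturm's comparison theorem then gives
$\mathcal N(s)\to\infty$.

The zeros of $Z_s$ are simple and stay away from the horizon, locally uniformly in
$s$. Hence $\mathcal N$ can change only through infinity, at a value of $s$ where $a_1=0$.
Near such a value, write $Z_s/Z^{(0)}=a_0+a_1Z^{(1)}/Z^{(0)}$. The last quotient increases
to infinity at large $r$. So there is exactly one additional zero when $a_0/a_1$ is
large and negative, and none when it is large and positive. It follows that
\begin{equation}
\nu(s)=\begin{cases}
\mathcal N(s)+\dfrac12+\dfrac1\pi\arctan\dfrac{a_0}{a_1}\,, & a_1\ne0\,,\\[4pt]
\mathcal N(s)+1\,, & a_1=0\,,\end{cases}
\end{equation}
is continuous. It tends to infinity, and it is an integer exactly when $a_1=0$.

Thus~(\ref{real}) has admissible solutions for a sequence $s_n\to\infty$.
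Appendix~\ref{ap:rec} turns each of them into a solution of all the linearized equations
that is smooth on the future horizon and obeys~(\ref{BH}). None is pure gauge, since our
gauge is completely fixed and $Z\ne0$. We conclude that \emph{for $|v|>1/c$ there are
infinitely many growing modes, with unbounded growth rates}. This completes the proof
of~(\ref{main}).

The instability does not depend on having chosen $a_1=0$. Any other real reflecting
condition $a_0=\mu(s)\,a_1$, with $\mu$ continuous, is also met along an unbounded
sequence. The reason is that $\nu-\frac12-\frac1\pi\arctan\mu$ passes through every large
integer.

The threshold has a simple geometric meaning. Short waves follow the null cones of
$-dt^2+dx^2+dy^2/C$. In this metric the closed orbits of $\partial_{\bar\varphi}$ have
squared norm $\gamma^2(1/C-v^2)$. They are timelike somewhere precisely when $|v|>1/c$.

\section{Probe scalar and spinorial fields}\label{sec:probe}

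We now check that probes cannot detect this instability. Suppose
$\im\omega>|\im k|$, which by~(\ref{boost}) holds for a growing mode at any $|v|<1$.

A massless scalar $\Psi$ that vanishes at infinity obeys
$(r\Psi_x)_x+r(\omega^2-k^2\psi)\Psi=0$. Integration gives $\omega^2-I_2k^2-I_1=0$ with
$I_1\ge0$ and $0<I_2\le1$, because $\psi\le1$. This contradicts~(\ref{low}) with
$\epsilon=\im\omega-|\im k|$.

For a massless spinor the radial equations are
$(\partial_x\pm i\omega)Y_\pm=k\sqrt\psi\,Y_\mp$~\cite{CFO}. They imply
\begin{equation}
\partial_x\left(|Y_+|^2-|Y_-|^2\right)\ge
2\left(\im\omega-|\im k|\right)\left(|Y_+|^2+|Y_-|^2\right).
\end{equation}
The current $|Y_+|^2-|Y_-|^2$ vanishes at the horizon. It also vanishes at infinity for
any reflecting condition, such as $Y_+\pm Y_-=0$. Hence $Y_\pm=0$.

Both probes are therefore mode stable for every coupling and every rotation. The case
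$v=0$ proves the probe stability that was observed numerically in~\cite{CFO}.

\section{Quasinormal modes in the hydrodynamical and small-coupling limits}
\label{sec:qnm}

At $\omega=k=0$ both Frobenius solutions of~(\ref{master}) reduce to $Z=1$. Integrating
the equation once, we find that their Wronskian is
$i\omega\,w(r_+)-k^2\int w\psi P_0\,dx$ to first order in $\omega$ and $k^2$. The implicit
function theorem then gives a diffusive mode,
\begin{equation}
\omega=-iDk^2+O(k^4)\,,\qquad
D=\frac1{r_+}\left[1+\frac{T_\infty-1}{\theta(r_+)}\right].
\end{equation}
In the GB theory $D=(\tau+2)/(4\pi T_H)$, where $T_H=\kappa/2\pi$ is the static Hawking
temperature.

Now let $\alpha\to0$ with $k^2\ne-M$. Then $P\to3$, $w\propto1/r$ and $M=\kappa^2$, and the
master equation becomes
\begin{equation}
4\kappa^2\psi\,\partial_\psi\left[\psi(1-\psi)\partial_\psi Z\right]
+(\omega^2-3k^2\psi)Z=0\,.
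\end{equation}
With $\mathfrak w=\omega/2\kappa$, its ingoing solution is
\begin{equation}
Z=\psi^{-i\mathfrak w}\,{}_2F_1(b_+,b_-;1-2i\mathfrak w;\psi)\,,\qquad
b_\pm=\frac12-i\mathfrak w\pm\frac12\sqrt{1-\frac{3k^2}{\kappa^2}}\,.
\end{equation}
The logarithm at $\psi=1$ has coefficient
$-\Gamma(1-2i\mathfrak w)/[\Gamma(b_+)\Gamma(b_-)]$. Away from the poles of the numerator,
it vanishes at
\begin{equation}\label{spec}
\omega=\pm\sqrt{3k^2-\kappa^2}-i\kappa(2n+1)\,,\qquad n=0,1,2,\dots
\end{equation}
By Hurwitz's theorem these are limits of modes at nonzero coupling. They differ from
the probe frequencies $\pm k-2i\kappa(n+1)$ of the BTZ geometry. One of the $n=0$ branches
is the diffusive mode, with $D=3/(2\kappa)$.

For the rotating black hole we insert $k=m/\gamma-v\omega$ into~(\ref{spec}) and obtain a
quadratic equation for $\omega$. The imaginary parts of its two roots add up to
$2\kappa(2n+1)/(3v^2-1)$. For $3v^2>1$ the limiting equation thus has a growing root for
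every $m$ and every $n$. The one with $m=n=0$ is
\begin{equation}\label{rate}
\bar\omega=\frac{2i\kappa}{\gamma\,(3v^2-1)}\,.
\end{equation}
Its growth rate is set by the temperature and remains finite as $\alpha\to0$.

\section{Final Remarks}\label{sec:final}

We have found the exact region of mode stability of the GB-BTZ black holes, for all
masses, all rotations and all allowed nonzero couplings. The static and slowly
rotating solutions are stable. Those with $|\Omega|\ell>1/c$ are not, although probe fields
are stable on them. Since the growth rates are unbounded, the linearized evolution
about these black holes is ill posed.

The criterion $|\Omega|\ell\le1/c$ holds in every three-dimensional Lovelock theory
satisfying~(\ref{hyp}) and~(\ref{pos}). Condition~(\ref{hyp}) alone implies instability for
$|\Omega|\ell>1/\sqrt3$. For example, the regular black hole of~\cite{Fernandes} has
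$U=X/(1+\lambda^2X)-L^{-2}$ with $0<\lambda<L$, which gives
$C=3\psi\,[1-2\lambda^2(1-\psi)/L^2]$. It is therefore unstable above $1/\sqrt3$, and this
threshold is sharp when $\lambda^2<L^2/2$.

Our results concern linear modes with the boundary conditions~(\ref{BH}). We have not
proved decay estimates or nonlinear stability. Mode stability is also insensitive to
the overall sign of the quadratic action, so it does not exclude a ghost when $U''<0$.
Charged black holes, and rotating versions of the solutions in~\cite{Sur}, remain to be
studied.

\appendix

\section{Field equations at higher Lovelock orders}\label{ap:love}

These theories arise by reducing Lovelock gravity in $D=3+p$ dimensions on the metric
$g_{\mu\nu}dx^\mu dx^\nu+e^{2\phi}\delta_{IJ}dz^Idz^J$ and letting $p\to0$ with rescaled
couplings~\cite{LuPang,Kobayashi,Alkac}. Normalize the Lovelock tensors as
\begin{equation}
\mathcal H_n[R]^A_B=\frac{(-1)^n(D-2n-1)!}{2^{n+1}(D-3)!}\,
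\delta^{AC_1\cdots C_{2n}}_{BD_1\cdots D_{2n}}
R^{D_1D_2}{}_{C_1C_2}\cdots R^{D_{2n-1}D_{2n}}{}_{C_{2n-1}C_{2n}}\,.
\end{equation}
Write $R^{AB}{}_{CD}=\mathcal F^{AB}{}_{CD}-X\delta^{AB}_{CD}$. Contracting the deltas gives
$\mathcal H_n[R]=\sum_j\binom njX^{n-j}\mathcal H_j[\mathcal F]$. With $U=\sum_nU_nX^n$, the
field equations are therefore
\[
\sum_nU_n\mathcal H_n[R]=\sum_j\frac{U^{(j)}(X)}{j!}\,\mathcal H_j[\mathcal F]=0\,.
\]

The purely internal components of $\mathcal F$ vanish, and
$\mathcal F^{\mu I}{}_{\nu J}=-S^\mu_\nu\delta^I_J$. Each factor of $\mathcal F$ thus uses at
least one of the three spacetime indices, so only $j\le2$ contributes to the $\mu\nu$
equations. As $p\to0$, these three terms tend to $\delta^\mu_\nu$, $F^\mu_\nu$ and
$4(\cof S)^\mu_\nu$. This is Eq.~(\ref{Eg}).

In the divergence of~(\ref{Eg}), the coefficient of $U'$ vanishes. The coefficient of
$U''$ does not depend on $U$, so it is fixed by the GB case. The coefficient of $U'''$ is
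$2(\cof S)^\mu_\nu\,\partial_\mu X=4\det S\,\phi_\nu$. This gives~(\ref{Ephi})
and~(\ref{Bianchi}). The equations are linear in $U$, so they also hold for resummed
series.

\section{Reconstruction of the metric perturbation}\label{ap:rec}

Let $k\ne0$, let $H\ne0$ on $[r_+,\infty]$, and let $Z$ solve~(\ref{master}). Define $\Phi$
by~(\ref{Phi}), and define $h_{ab}$ for $r>r_+$ by
\begin{equation}\label{rec}
h=2P_0\Phi\,,\qquad
h_{ab}\phi^b=2\left(\partial_a\Phi-\partial_aZ/T\right).
\end{equation}
By construction $\E_\phi=0$, the expression~(\ref{contr}) vanishes, and~(\ref{sum}) holds.
With $\varepsilon=e^c_c$, this means
\[
\E^t_t=\E^t_r=0\,,\qquad \E^r_r=\varepsilon\,,\qquad \E^r_y=-ikr\varepsilon\,.
\]
The $t$, $y$ and $r$ components of~(\ref{Bianchi}) now give, in turn,
\begin{equation}
\E^y_t=0\,,\qquad \E^y_y=\frac{(r^2\varepsilon)'}r\,,\qquad
\frac{H\varepsilon}{rfT}=0\,.
\end{equation}
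Hence $\varepsilon=0$, and all the field equations hold.

Suppose now that $Z$ is admissible. In the ingoing coordinates $t_*=t+x$ and $r$, both $Z$
and $\Phi$ are smooth at the horizon. So is
$n_a=2r(\partial_a\Phi-\partial_aZ/T)$. Eq.~(\ref{rec}) becomes
\begin{equation}
h_{t_*r}=h-n_r\,,\qquad h_{t_*t_*}=n_{t_*}-fh_{t_*r}\,,\qquad fh_{rr}=2n_r-h\,.
\end{equation}
Differentiating~(\ref{Phi}) at fixed $t_*$ and using~(\ref{sum}), we find
$2n_r-h=2rf\,\partial_r^2(rZ)/H$. The factor $f$ cancels, so every component is smooth on
the future horizon.

At infinity we return to static coordinates. There $\Phi$, $h_{ij}/r^2$, $rh_{ri}$ and
$r^4h_{rr}$ are analytic in $r^{-2}$. We apply the gauge vector
\begin{equation}
\xi^r=\eta\,r\,e^{-i\omega t+iky}\,,\qquad
\xi^i=\left(\xi_0^i+\xi_2^i/r^2\right)e^{-i\omega t+iky}\,,
\end{equation}
cut off near the horizon. It changes the $r^2$ terms of $h_{tt}$, $h_{yy}$ and $h_{ty}$ by
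\[
-2\eta+2i\omega\xi^t_0\,,\qquad 2\eta+2ik\xi^y_0\,,\qquad
-i(\omega\xi^y_0+k\xi^t_0)\,.
\]
The determinant of this linear map is proportional to $\omega^2-k^2$. For the modes of
Sec.~\ref{sec:inst} this equals $-s^2(1-v^2)\ne0$, so all three terms can be cancelled.
The constants $\xi^i_2$ then cancel the $1/r$ terms of $h_{ri}$. The component $h_{rr}$
remains $O(r^{-4})$ and $\delta\phi$ remains bounded, so~(\ref{BH}) holds.

\section{Perturbations with $k=0$}\label{ap:k0}

For $y$-independent perturbations with $\im\omega>0$, the sectors that are odd and even
under $y\to-y$ decouple. In the odd sector put $h_{ay}=r^2\mathcal A_a$. The $ry$ equation
reads $\partial_t(\partial_t\mathcal A_r-\partial_r\mathcal A_t)=0$, so $\mathcal A_a$ is pure
gauge.

In the even sector write $g_{yy}=e^{2\phi+2\chi}$, where $\chi$ is gauge invariant. Then
$S^y_y=\phi^a\partial_a\chi$ and $F^a_a=S^a_a+\Box\chi+2\phi^a\partial_a\chi$, so that
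\begin{equation}
\E_\phi=-\sigma U''\left[\Box\chi+(2-P_0)\phi^a\partial_a\chi\right].
\end{equation}
Thus $\chi$ is an admissible solution of~(\ref{Xi}) with $k=0$, and it vanishes by
Sec.~\ref{sec:stab}.

Eq.~(\ref{eab}) with $k=0$ now applies and gives $U'S_{ab}+Ug_{ab}=0$. Contracting with
$\phi^b$ shows that $\mathcal M$ is constant, so $\delta\mathcal M=0$ because $\omega\neq0$. In
the gauge $\Phi=h_{tr}=0$ this implies $h_{rr}=0$. Finally, $S^t_t=S^r_r$ gives
$(h_{tt}/f)'=0$, so $h_{tt}$ is removed by a reparametrization of $t$. The perturbation is
pure gauge.

\end{document}
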